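\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rk}[equation]{Remark}

\newcommand{\Lhat}{\hat{L}}
\newcommand{\Mc}{\mathrm{Map}_c}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Coind}{Coind}

\begin{document}

\title[The continuous action on $L_{K(n)}(E_n\wedge X)$]
{The continuous action on $L_{K(n)}(E_n\wedge X)$ using idempotents and nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis proved that, for every spectrum $X$, the extended Morava stabilizer group acts continuously on $L_{K(n)}(E_n\wedge X)$, and that the homotopy fixed points of each closed subgroup have a descent spectral sequence. We give a short proof of his theorems. The Devinatz--Hopkins spectra for open subgroups are obtained by inverting idempotents in an Amitsur complex. The resulting discrete spectra are finitely built from coinduced ones, so descent follows from a thick subcategory argument.
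\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a prime $p$ and an integer $n\geq 1$. Write $E=E_n$ for the Lubin--Tate spectrum of the height $n$ Honda formal group over $\mathbb{F}_{p^n}$, $\mu$ for its multiplication, and $I_n$ for the maximal ideal of $\pi_0E$. Put $\Lhat=L_{K(n)}$. The extended Morava stabilizer group $G_n$ is profinite, but the Goerss--Hopkins--Miller theorem makes it act on $E$ only as an abstract group. Devinatz and Hopkins \cite{DH} built spectra $E_n^{\mathtt{h}G}$, for $G$ closed in $G_n$, that behave like continuous homotopy fixed points. Davis \cite{Davis} used these to show that the action is continuous, and to define homotopy fixed points from the action itself. This paper gives a simpler proof of Davis's theorems.

We need some notation to state them. Let $\mathcal{O}_{G_n}$ be the category of orbits $G_n/G$, with $G$ closed, and continuous equivariant maps. Let $\mathcal{R}$ be the full subcategory on the finite orbits and $G_n$. If $\Phi$ is a functor from $\mathcal{R}^{\mathrm{op}}$ to the category $Sp$ of spectra, then right translations make $\Phi(G_n)$ a $G_n$-spectrum. For a point $s$ of a finite orbit $S$, the map $g\mapsto gs$ induces $\eta_s\colon\Phi(S)\to\Phi(G_n)$, and $\eta_{gs}=g\eta_s$.

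\begin{Def}\label{system}
A \emph{fixed point system} is a functor $\Phi\colon\mathcal{R}^{\mathrm{op}}\to Sp$ with $K(n)$-local values, such that $\Phi(G_n)$ is a model for $E$ with its action, and such that
\begin{equation}\label{galois}
\bigl(\mu(\eta_s\wedge 1)\bigr)_{s\in S}\colon\ \Phi(S)\wedge E\longrightarrow E^S=\textstyle\prod_S E
\end{equation}
is a $K(n)$-equivalence for every finite orbit $S$.
\end{Def}

The functor $G_n/U\mapsto E_n^{\mathtt{h}U}$ of \cite{DH} is an example. For it, (\ref{galois}) says that $E_n^{\mathtt{h}U}$ has the Morava module $\mathrm{Map}(G_n/U,E_\ast)$ that it was built to have (see the account in \cite[\S2]{BBGS}). So that no difficulty is left in this citation, we prove the following directly.

\begin{Thm}\label{exists}
A fixed point system exists.
\end{Thm}

Choose a descending chain $\{U_i\}$ of open normal subgroups of $G_n$ with trivial intersection. Given \emph{any} fixed point system $\Phi$, put
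\[F_n=\colim_i\Phi(G_n/U_i).\]
This is a discrete $G_n$-spectrum with an equivariant map $\eta\colon F_n\to E$. Below, $\{M_I\}$ is the usual tower of generalized Moore spectra of type $n$, and $(-)_f$ is fibrant replacement of discrete $G_n$-spectra. Also, $X$ is an arbitrary spectrum with trivial action, and $G$ is an arbitrary closed subgroup of $G_n$. When $\Phi$ is the functor of Devinatz and Hopkins, the next four theorems are the main results of \cite{Davis}.

\begin{Thm}\label{m1}
There is an equivalence
\[\Lhat(E_n\wedge X)\simeq\holim_I\,(F_n\wedge M_I\wedge X)_f,\]
compatible with the actions of $G_n$. Hence $\Lhat(E_n\wedge X)$, and in particular $E_n$, is a continuous $G_n$-spectrum.
\end{Thm}

The homotopy fixed points for this continuous action are
\begin{equation}\label{hfp}
(\Lhat(E_n\wedge X))^{hG}=\holim_I\,(F_n\wedge M_I\wedge X)^{hG}.
\end{equation}

\begin{Thm}\label{m2}
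The spectra $E_n^{hG}$ are the values $P(G_n/G)$ of a functor $P\colon(\mathcal{O}_{G_n})^{\mathrm{op}}\to Sp$.
\end{Thm}

\begin{Thm}\label{m3}
We have $(\Lhat(E_n\wedge X))^{hG}\simeq\Lhat((F_n\wedge X)^{hG})$.
\end{Thm}

\begin{Thm}\label{m4}
The continuous cochains of $G$ give a conditionally convergent spectral sequence
\[E_2^{s,t}=\pi^s\pi_t\holim_I\Mc(G^\bullet,F_n\wedge M_I\wedge X)\ \Rightarrow\ \pi_{t-s}\bigl((\Lhat(E_n\wedge X))^{hG}\bigr).\]
If every tower $\{\pi_t(E_n\wedge M_I\wedge X)\}_I$ is Mittag-Leffler, then $E_2^{s,t}$ is the continuous cochain cohomology $H^s_{\mathrm{cts}}(G;\pi_t\Lhat(E_n\wedge X))$. If $X$ is finite, then the abutment is $\pi_{t-s}((E_n\wedge X)^{hG})$ and $E_2^{s,t}$ is
\[H^s_c(G;\pi_t(E_n\wedge X)):=\lim_kH^s_c\bigl(G;\pi_t(E_n\wedge X)/I_n^k\pi_t(E_n\wedge X)\bigr).\]
\end{Thm}

The proof in \cite{Davis} rests on two large pieces of work. The first is \cite{DH}, where $E_n^{\mathtt{h}U}$ is made by rigidifying a homotopy commutative cosimplicial diagram with obstruction theory. Davis deduces $\Lhat F_n\simeq E$ from the comparison theorem for finite subgroups in that paper. The second is the hypercohomology theory of Thomason and Jardine. It identifies homotopy fixed points with a totalization, by means of a colimit of spectral sequences whose convergence requires finite virtual cohomological dimension.

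We replace each piece by a short argument. First, the cosimplicial ring one wants is, in each degree, a direct factor of the Amitsur complex of $E^S$. The Amitsur complex is already a coherent diagram, and inverting an idempotent is functorial, so no obstructions arise. Second, $F_n\wedge M_I\wedge X$ becomes coinduced after smashing with $E$. It is therefore finitely built from coinduced spectra, and the cobar resolution of a coinduced spectrum is split.

The chromatic results that we quote are the four classical theorems listed in Section \ref{prelims}. They already underlie \cite{DH} and \cite{Davis}, and none of them involves a continuous action on a spectrum. Cohomological finiteness of $G_n$ enters the proof of one of them, the Hopkins--Ravenel theorem. Apart from this, we use Lazard's work only in the last paragraph, to compare two definitions of continuous cohomology.

Several later papers are close to this one. Behrens and Davis \cite{BD} extend Davis's method to profinite Galois extensions. Davis and Torii \cite{DT} compute the totalization for $G=G_n$ from the convergence of the $E$-Adams resolution. Both papers use the two pieces above. Other notions of continuity are treated by Quick \cite{Quick}, by Mor \cite{Mor}, who starts from \cite{DH}, and in \cite{Gregoric} and \cite{solid}, which build on Lurie's spectral deformation theory. Mathew \cite{Mathew} recovers the finite Galois extensions of $\Lhat S^0$ by descent for module categories and their finite covers. Section \ref{construct} can be read as an explicit form of that descent, without the general theory.

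Some of our ideas are borrowed. The use of nilpotence to move a smash product past a totalization comes from \cite{DH} and \cite{Mathew}. Cutting a fiber product out of a product by an idempotent is familiar from the theory of separable algebras. The deduction of $F_n\wedge M_I\simeq E\wedge M_I$ from (\ref{galois}) is indicated in \cite[\S2]{BBGS}. Our nilpotent $G$-spectra are modeled on those of Mathew, Naumann and Noel \cite{MNN} for finite groups, and Clausen and Mathew \cite[\S4]{CM} relate nilpotence to hyperdescent for profinite groups. As far as we know, what is new is the construction in Section \ref{construct} and the use of Theorem \ref{key}(b) in place of the hypercohomology theorem.

Section \ref{prelims} collects the results that we quote. Section \ref{discrete} contains what we need about discrete $G$-spectra. Theorem \ref{exists} is proved in Section \ref{construct}, Theorem \ref{m1} in Section \ref{cts}, Theorems \ref{m2} and \ref{m3} in Section \ref{fixed}, and Theorem \ref{m4} in Section \ref{dss}. A reader who accepts the spectra $E_n^{\mathtt{h}U}$ may skip Section \ref{construct}.

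\section{Notation and preliminaries}\label{prelims}

By $Sp$ we mean Bousfield--Friedlander spectra of simplicial sets. Smash products and homotopy limits are always derived, and we argue in the $\infty$-categories underlying our model categories unless a strict object is called for. We write $Y^{(k)}$ for the $k$th smash power of $Y$, and $L_n$ for $E(n)$-localization. A full subcategory is \emph{thick} if it is closed under shifts, cofibers and retracts. For example, the objects on which a natural transformation of exact functors is an equivalence form a thick subcategory.

For a profinite set $T=\lim_jT_j$ and a spectrum $Y$, let $\Mc(T,Y)=\colim_j\prod_{T_j}Y$. Evaluation at the points of $T$ gives
\begin{equation}\label{pimap}
\pi_\ast\Mc(T,Y)\cong\Mc(T,\pi_\ast Y),
\end{equation}
the continuous functions to the discrete group $\pi_\ast Y$. Thus $\Mc(T,-)$ preserves weak equivalences.

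\begin{Thm}[Goerss, Hopkins, Miller \cite{GH}]\label{GHM}
$E$ is a $K(n)$-local $E_\infty$-ring, and the abstract group $G_n$ acts on it by $E_\infty$-maps, inducing the usual continuous action on $E_\ast$.
\end{Thm}

\begin{Thm}[Morava; see \cite{Hovey}, \cite{Str}]\label{Morava}
$E_\ast E$ is a flat right $E_\ast$-module. For each $r$, the maps $\mu(g\wedge1)$, $g\in G_n$, induce an isomorphism
\[E_\ast E\otimes_{E_\ast}E_\ast/I_n^r\cong\Mc(G_n,E_\ast/I_n^r).\]
\end{Thm}

\begin{Thm}[{Hopkins, Ravenel \cite[Ch. 8]{Ravenel}; see \cite[\S4]{Mathew}}]\label{HR}
We have $L_nY\simeq Y\wedge L_nS^0$ for all $Y$. A thick subcategory of spectra that contains $E\wedge Y$ for all $Y$ contains $L_nS^0$.
\end{Thm}

\begin{Thm}[{Hovey, Strickland \cite[\S4, 7.2, 7.10]{HS}}]\label{Moore}
There is a tower $\{M_I\}$ of finite type $n$ spectra under $S^0$ with $\{E_\ast M_I\}=\{E_\ast/I\}$, where the ideals $I$ define the $I_n$-adic topology. For $E(n)$-local $Y$, there are natural equivalences $\Lhat Y\simeq\holim_I(Y\wedge M_I)$ and $Y\wedge M_I\simeq\Lhat Y\wedge M_I$.
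\end{Thm}

So a map of $E(n)$-local spectra is a $K(n)$-equivalence exactly when its smash product with every $M_I$ is an equivalence. Also, by induction on cells, $\pi_t(E\wedge M_I\wedge Y)$ is finite whenever $Y$ is finite.

We use Theorem \ref{Morava} in several variables. Let $S$ be a finite set and put $Q=G_n\times S$. A point $z=(g,s)$ of $Q$ gives the ring map $\chi_z=g\circ\mathrm{pr}_s\colon E^S\to E$. For $z=(z_j)\in Q^k$, let $\chi_z\colon(E^S)^{(k)}\to E$ be the product of the $\chi_{z_j}$.

\begin{Lem}\label{powers}
Let $N$ be an $E$-module of the form $E\wedge M_I\wedge Y$, with $Y$ any spectrum. The maps $\chi_z\wedge1$, followed by the action $E\wedge N\to N$, induce an isomorphism
\[\pi_\ast\bigl((E^S)^{(k)}\wedge N\bigr)\cong\Mc(Q^k,\pi_\ast N).\]
\end{Lem}

\begin{proof}
The ring $\pi_0E$ acts on $\pi_\ast N$ through the ring of homotopy classes of $E$-linear self-maps of $E\wedge M_I$. That ring is finite, so some $I_n^r$ kills $\pi_\ast N$. By Theorem \ref{Morava},
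\[\pi_\ast(E\wedge N)\cong E_\ast E\otimes_{E_\ast}\pi_\ast N\cong\Mc(G_n,\pi_\ast N).\]
Taking a product over $S$ gives the case $k=1$. Since $E^S\wedge N$, with $E$ acting on $N$, is again of the stated form, induction gives the rest.
\end{proof}

\section{Discrete $G$-spectra and their homotopy fixed points}\label{discrete}

In this section $G$ is any profinite group. A \emph{discrete $G$-spectrum} is a spectrum with a $G$-action in which every simplex has an open stabilizer. These form a locally presentable category $Sp_G$. The forgetful functor to $Sp$ has the right adjoint $\Mc(G,-)$, where $G$ acts by right translation. The model structure used in \cite{Davis} can be obtained as follows.

\begin{Lem}\label{model}
$Sp_G$ is a stable combinatorial model category, with weak equivalences and cofibrations defined in $Sp$. Its fibrant objects are fibrant in $Sp$.
\end{Lem}

\begin{proof}
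By \cite[Thm. 2.23]{left}, a combinatorial model structure lifts in this way along a left adjoint between locally presentable categories, provided that every map $f$ with the right lifting property for all cofibrations is a weak equivalence. For $U$ open, the left adjoint $(G/U)_+\wedge-$ of $(-)^U$ preserves cofibrations and trivial cofibrations. So each $f^U$ is a trivial fibration, and $f=\colim_Uf^U$ is a weak equivalence. Likewise, if $A$ is fibrant in $Sp_G$, then each $A^U$ is fibrant in $Sp$, and so is $A=\colim_UA^U$.

The forgetful functor thus preserves cofibrant and fibrant objects. It also detects weak equivalences and commutes with $\Sigma$ and $\Omega$. Hence $(\Sigma,\Omega)$ is a Quillen equivalence on $Sp_G$, as it is on $Sp$.
\end{proof}

For $A\in Sp_G$ and $Y\in Sp$, we form $A\wedge Y\in Sp_G$ with the trivial action on $Y$. We do so even when $Y$ involves $E$. This functor is exact in $Y$.

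\begin{Def}[\cite{Davis}]
For $A\in Sp_G$, let $A^{hG}=(A_f)^G$, where $A_f$ is a functorial fibrant replacement in $Sp_G$. A \emph{continuous $G$-spectrum} is a $G$-spectrum presented, up to equivalence, as $\holim_iA_i$ for a tower $\{A_i\}$ in $Sp_G$ of fibrant spectra. Its homotopy fixed point spectrum is $\holim_iA_i^{hG}$.
\end{Def}

The functor $(-)^{hG}$ is the derived right adjoint of the trivial action functor, so it is exact. For $H$ closed in $G$, restriction $Sp_G\to Sp_H$ has a right adjoint $\Coind$. Explicitly, $\Coind B$ consists of those $\phi$ in $\Mc(G,B)$ with $\phi(hg)=h\phi(g)$ for $h\in H$.

\begin{Lem}\label{shapiro}
Let $H$ be closed in $G$, let $B\in Sp_H$, and let $Y\in Sp$.
\begin{enumerate}
\item[(a)] There is a natural equivalence $(\Coind B)^{hG}\simeq B^{hH}$.
\item[(b)] The map $Y=\Mc(G,Y)^G\to\Mc(G,Y)^{hG}$ is an equivalence.
\item[(c)] In $Sp_H$, we have $\Mc(G,Y)\cong\Mc(H,\Mc(G/H,Y))$.
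\end{enumerate}
\end{Lem}

\begin{proof}
The projections of $G$ to $G/H$ and to $H\backslash G$ have continuous sections \cite[I.1.2]{Serre}. The first section gives (c). The second gives a natural isomorphism of spectra $\Coind B\cong\Mc(H\backslash G,B)$, so $\Coind$ preserves weak equivalences. It also preserves fibrant objects, because restriction is left Quillen. Thus $\Coind(B_f)$ is a fibrant model of $\Coind B$, and its $G$-fixed points are $(B_f)^H$. This proves (a), and the case $H=\{e\}$ gives (b).
\end{proof}

The monad $\Gamma=\Mc(G,-)$ on $Sp_G$ gives the cobar resolution $A\to\Gamma^{\bullet+1}A$. Since $(\Gamma^{s+1}A)^G\cong\Mc(G^s,A)$, we denote the cosimplicial spectrum $(\Gamma^{\bullet+1}A)^G$ by $\Mc(G^\bullet,A)$. By (\ref{pimap}), applying $\pi_t$ to it gives the standard complex of continuous cochains with values in the discrete $G$-module $\pi_tA=\colim_U\pi_t(A^U)$. By Lemma \ref{shapiro}(b), there is a natural map
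\begin{equation}\label{descent}
A^{hG}\longrightarrow\holim_\Delta\,(\Gamma^{\bullet+1}A)^{hG}\simeq\holim_\Delta\Mc(G^\bullet,A).
\end{equation}

\begin{Def}
A discrete $G$-spectrum is \emph{nilpotent} if it lies in the thick subcategory generated by the objects $\Mc(G,Y)$, $Y\in Sp$.
\end{Def}

\begin{Lem}\label{nil}
If $A$ is nilpotent, then $(\ref{descent})$ is an equivalence.
\end{Lem}

\begin{proof}
Both sides are exact in $A$, so we may take $A=\Mc(G,Y)$. This is a $\Gamma$-algebra, so its cobar resolution has an extra codegeneracy. Every functor carries such a split resolution to a homotopy limit diagram.
\end{proof}

\section{The construction of a fixed point system}\label{construct}

Let $S$ be a finite orbit of $G_n$. Let $G_n$ act on $Q=G_n\times S$ through the first factor only, so that
\[q\colon Q\to S,\qquad q(g,s)=gs,\]
is equivariant. The \v{C}ech nerve $Z_\bullet$ of $q$ has
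\[Z_k=\{(z_0,\dots,z_k)\in Q^{k+1}\mid q(z_0)=\dots=q(z_k)\}.\]
This subset of $Q^{k+1}$ is open, closed and $G_n$-invariant. Let $A^k=\Lhat((E^S)^{(k+1)})$, the coproduct of $k+1$ copies of $E^S$ in $K(n)$-local $E_\infty$-rings. The Amitsur complex $A^\bullet$ is a cosimplicial $E_\infty$-ring, contravariant in $S$. Each $\chi_z$, for $z\in Q^{k+1}$, extends to a ring map $A^k\to E$.

\begin{Lem}\label{functions}
Sending $x$ to the function $z\mapsto\chi_z(x)$ identifies $\pi_\ast A^k$ with the ring of continuous equivariant functions $Q^{k+1}\to E_\ast$. The cosimplicial operators and the maps of orbits act by precomposition.
\end{Lem}

\begin{proof}
The function is equivariant because $\chi_{gz}=g\chi_z$. Let $T\subset Q^{k+1}$ be the set of points whose last coordinate lies in $\{e\}\times S$. Then $Q^{k+1}\cong G_n\times T$, so it suffices to show that $\pi_\ast A^k\cong\Mc(T,E_\ast)$. Lemma \ref{powers}, with $N=E^S\wedge M_I$, gives $\pi_\ast(A^k\wedge M_I)\cong\Mc(T,E_\ast/I)$. These groups form a tower of surjections, so we may pass to the limit using Theorem \ref{Moore}. The last assertion holds because a ring map out of a coproduct is determined by its components.
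\end{proof}

Let $e_k\in\pi_0A^k$ be the idempotent given by the characteristic function of $Z_k$, and put
\[B^k=A^k[e_k^{-1}].\]
This is a direct factor of $A^k$, so it is $K(n)$-local. Note that $B^0=E^S$.

\begin{Lem}\label{coherent}
The maps $A^k\to B^k$ form a map $A^\bullet\to B^\bullet$ of cosimplicial $E_\infty$-rings, natural in $S$.
\end{Lem}

\begin{proof}
Consider the $\infty$-category of pairs $(A,a)$, where $A$ is an $E_\infty$-ring and $a\in\pi_0A$ is idempotent. The space of maps $(A,a)\to(A',a')$ consists of the components of those ring maps $f$ with $f(a)a'=a'$. By the universal property of localization, $(A,a)\mapsto A[a^{-1}]$ is left adjoint to $B\mapsto(B,1)$. In particular, it is a functor.

It remains to see that the $(A^k,e_k)$ form a diagram of pairs as $[k]$ and $S$ vary, and this is a condition on $\pi_0$ alone. By Lemma \ref{functions}, it says that the simplicial operators and the maps of orbits carry the sets $Z_k$ into one another. This is clear.
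\end{proof}

\begin{proof}[Proof of Theorem \ref{exists}]
For a finite orbit $S$, define the $K(n)$-local spectrum
\[\Phi(S)=\holim_\Delta B^\bullet.\]

We first extend $\Phi$ to $\mathcal{R}$. For a left $G_n$-set $T$, let $E\langle T\rangle$ be the ordinary homotopy fixed points of the abstract group $G_n$, acting on $\prod_TE$ by conjugation. This is a $K(n)$-local $E_\infty$-ring, contravariant in $T$. We have $E\langle G_n\rangle=E$, with its action, and $E\langle Q\rangle=E^S$. The projections $Z_k\to Q$ therefore give a natural map $A^\bullet\to E\langle Z_\bullet\rangle$.

Since $Z_k$ is a free $G_n$-set, $\pi_0E\langle Z_k\rangle$ is the ring of all equivariant functions $Z_k\to\pi_0E$, and our map is restriction of functions. It sends $e_k$ to $1$, so it factors naturally through $B^\bullet$, by the adjunction above. As $q$ is onto, $Z_\bullet\to S$ is a weak equivalence of simplicial sets. We obtain a natural map
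\[\Phi(S)\to\holim_\Delta E\langle Z_\bullet\rangle\simeq E\langle S\rangle.\]
No finite orbit maps to $G_n$. So composing with the maps $E\langle S\rangle\to E\langle G_n\rangle$ extends $\Phi$ to $\mathcal{R}$, with $\Phi(G_n)=E$. The map $g\mapsto gs$ is $g\mapsto(g,s)$ followed by $q$, so $\eta_s$ is the $s$th component of $\Phi(S)\to B^0=E^S$. A coherent diagram of spectra indexed by a small category is equivalent to a strict one \cite[Prop. 1.3.4.25]{HA}, so we may take $\Phi$ to be a functor to $Sp$.

Now we verify that (\ref{galois}) is a $K(n)$-equivalence. Let $N$ be as in Lemma \ref{powers}. Then $\pi_\ast(A^k\wedge N)\cong\Mc(Q^{k+1},\pi_\ast N)$. Because the $\chi_z$ are ring maps, $e_k$ acts on this group as multiplication by the characteristic function of $Z_k$. Hence
\[\pi_\ast(B^\bullet\wedge N)\cong\Mc(Z_\bullet,\pi_\ast N).\]
The section $s\mapsto(e,s)$ of $q$ gives $Z_\bullet\to S$ a continuous extra degeneracy. So the cohomology of this complex lies in degree zero, and restriction along the section identifies it with $\prod_S\pi_\ast N$. The homotopy spectral sequence collapses, and the composite
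\[\rho_N\colon\holim_\Delta(B^\bullet\wedge N)\to E^S\wedge N\to\textstyle\prod_SN\]
is an equivalence.

Fix $I$, and consider the natural map of exact functors of $Y$,
\[\alpha_Y\colon\Bigl(\holim_\Delta(B^\bullet\wedge M_I\wedge Y)\Bigr)\wedge E\longrightarrow\holim_\Delta(B^\bullet\wedge M_I\wedge Y\wedge E).\]
If $Y=E\wedge Y'$, put $N=M_I\wedge Y$ and let $E$ act on $N\wedge E$ through $N$. Then $\rho_{N\wedge E}\circ\alpha_Y=\rho_N\wedge E$, so $\alpha_Y$ is an equivalence. By Theorem \ref{HR}, so is $\alpha_{L_nS^0}$. This map agrees with $\alpha_{S^0}$, because each $B^k$ is $E(n)$-local. Since $M_I$ is finite, the source of $\alpha_{S^0}$ is $\Phi(S)\wedge M_I\wedge E$. The equivalence $\rho_{M_I\wedge E}\circ\alpha_{S^0}$ is then the smash product of (\ref{galois}) with $M_I$. As $I$ was arbitrary, the proof is complete.
\end{proof}

\begin{Rk}
Although we will not use this, $\Phi$ agrees on finite orbits with the functor $D$ of Devinatz and Hopkins, which takes values in $E_\infty$-rings. By (\ref{galois}) for $D$, the proof of Lemma \ref{functions} identifies $\pi_\ast\Lhat(D(S)\wedge A^k)$ with the continuous equivariant functions on $S\times Q^{k+1}$. Invert the characteristic function of the graph of $Z_k\to S$. The resulting cosimplicial ring receives maps from $D(S)$ and from $B^\bullet$, and the second is an equivalence. This gives a natural map $D(S)\to\Phi(S)$ that commutes up to homotopy with each $\eta_s$. By (\ref{galois}), it is an equivalence.
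\end{Rk}

\section{$\Lhat(E_n\wedge X)$ is a continuous $G_n$-spectrum}\label{cts}

From now on, $\Phi$ is any fixed point system and $G$ is a closed subgroup of $G_n$. The spectrum $F_n$ is discrete, since $U_i$ acts trivially on $\Phi(G_n/U_i)$. It is $E(n)$-local, since $L_n$ is smashing.

\begin{Lem}\label{coinduced}
Let $N=E\wedge M_I\wedge Y$, with trivial action. The map of discrete $G_n$-spectra
\[F_n\wedge N\to\Mc(G_n,N)\]
adjoint to $F_n\wedge N\xrightarrow{\eta\wedge1}E\wedge N\to N$ is an equivalence.
\end{Lem}

\begin{proof}
On homotopy groups, the value of this map at $g\in G_n$ is induced by $\eta g\wedge1$, followed by the action on $N$. The restriction of $\eta g$ to $\Phi(G_n/U_i)$ is $\eta_{gU_i}$. So the map on homotopy groups is the colimit of the isomorphisms
\[\pi_\ast(\Phi(G_n/U_i)\wedge N)\cong\textstyle\prod_{G_n/U_i}\pi_\ast N\]
obtained by smashing (\ref{galois}) with $M_I\wedge Y$.
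\end{proof}

\begin{Thm}\label{key}
For every $I$ and every spectrum $X$:
\begin{enumerate}
\item[(a)] the equivariant map $\eta\wedge1\colon F_n\wedge M_I\to E\wedge M_I$ is an equivalence;
\item[(b)] the discrete $G$-spectrum $F_n\wedge M_I\wedge X$ is nilpotent.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) Since $\eta g=g\eta$, the isomorphism given by Lemma \ref{coinduced} factors as
\[\pi_\ast(F_n\wedge N)\to\pi_\ast(E\wedge N)\to\Mc(G_n,\pi_\ast N).\]
The second map is an isomorphism by Lemma \ref{powers}, so the first is too. Thus $\eta\wedge M_I\wedge Y$ is an equivalence for all $Y=E\wedge Y'$, and hence for $Y=L_nS^0$ by Theorem \ref{HR}. Both $F_n$ and $E$ are $E(n)$-local, which gives (a).

(b) The spectra $Y$ for which $F_n\wedge M_I\wedge X\wedge Y$ is a nilpotent discrete $G$-spectrum form a thick subcategory. It contains every $E\wedge Y'$, by Lemmas \ref{coinduced} and \ref{shapiro}(c). So it contains $L_nS^0$, and $F_n\wedge L_nS^0\simeq F_n$.
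\end{proof}

\begin{proof}[Proof of Theorem \ref{m1}]
The spectrum $E\wedge X$ is $E(n)$-local. Theorems \ref{Moore} and \ref{key}(a) give
\[\Lhat(E\wedge X)\simeq\holim_I\,(E\wedge M_I\wedge X)\simeq\holim_I\,(F_n\wedge M_I\wedge X)_f.\]
The first equivalence is equivariant by naturality, and the second is induced by equivariant maps of towers. By Lemma \ref{model}, the last tower consists of fibrant spectra.
\end{proof}

Restricting this tower to $G$ gives the homotopy fixed point spectrum (\ref{hfp}).

\section{The homotopy fixed point spectra of $\Lhat(E_n\wedge X)$}\label{fixed}

The next two proofs are formal and do not need the cobar resolution.

\begin{proof}[Proof of Theorem \ref{m2}]
For $A\in Sp_{G_n}$, give $\Mc(G_n/G,A)$ the conjugation action. Restrict $A$ to $G$ and coinduce back to $G_n$. Then sending $\phi$ to the function $gG\mapsto g\phi(g^{-1})$ is an equivariant isomorphism $\Coind A\cong\Mc(G_n/G,A)$. So $\Mc(G_n/G,A)$ is discrete, and Lemma \ref{shapiro}(a) gives $\Mc(G_n/G,A)^{hG_n}\simeq A^{hG}$, naturally in $A$. The required functor is
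\[P(T)=\holim_I\Mc(T,F_n\wedge M_I)^{hG_n}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{m3}]
Put $A=F_n\wedge X$, and let $W$ be an $E(n)$-acyclic spectrum. A map $W\to A^{hG}$ corresponds to a map $W\to A$ in the homotopy category of $Sp_G$. Its composite with the equivalence $A\to A\wedge L_nS^0$ factors through $W\wedge L_nS^0\simeq\ast$, so the map is null. Hence $A^{hG}$ is $E(n)$-local.

The natural map $A^{hG}\wedge Y\to(A\wedge Y)^{hG}$ is an equivalence for $Y=S^0$, and so for all finite $Y$ by exactness. Theorem \ref{Moore} now gives
\[\Lhat(A^{hG})\simeq\holim_I\,(A^{hG}\wedge M_I)\simeq\holim_I\,(A\wedge M_I)^{hG}\simeq(\Lhat(E\wedge X))^{hG}.\qedhere\]
\end{proof}

The same method gives the comparison that was left open in \cite{Davis}. It was established in \cite{BD} for finite $X$, and in \cite{DT} for $G=G_n$. Put $F_G=\colim_i\Phi(G_n/U_iG)$. For the Devinatz--Hopkins system, $\Lhat F_G$ is their spectrum $E_n^{\mathtt{h}G}$ \cite[Def. 1.5, Lem. 6.2]{DH}.

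\begin{Cor}
For all $G$ and $X$, we have $(\Lhat(E_n\wedge X))^{hG}\simeq\Lhat(F_G\wedge X)$.
\end{Cor}

\begin{proof}
The map $F_G\to F_n$ lands in the $G$-fixed points. It therefore induces natural maps $\beta_N\colon F_G\wedge N\to(F_n\wedge N)^{hG}$. Let $N=M_I\wedge X\wedge Y$, and suppose first that $Y=E\wedge Y'$. Then the homotopy groups of both sides map isomorphically onto the subgroup $\Mc(G_n/G,\pi_\ast N)$ of $\pi_\ast(F_n\wedge N)\cong\Mc(G_n,\pi_\ast N)$. For the source this follows from (\ref{galois}), and for the target from Lemmas \ref{coinduced} and \ref{shapiro}. So $\beta_N$ is an equivalence in this case. By Theorem \ref{HR}, it is an equivalence for $Y=L_nS^0$, and hence for $Y=S^0$. Now take $\holim_I$.
\end{proof}

\section{The descent spectral sequence and its $E_2$-term}\label{dss}

\begin{proof}[Proof of Theorem \ref{m4}]
Put $A_I=F_n\wedge M_I\wedge X$. By Theorem \ref{key}(b) and Lemma \ref{nil}, the natural map (\ref{descent}) is an equivalence for each $A_I$. Interchanging homotopy limits gives
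\[(\Lhat(E\wedge X))^{hG}\simeq\holim_\Delta\,\holim_I\Mc(G^\bullet,A_I).\]
The homotopy spectral sequence of this cosimplicial spectrum has the stated $E_2$-term. Like that of any cosimplicial spectrum, it converges conditionally in the sense of \cite{Boardman}.

By Theorem \ref{key}(a), we have $\{\pi_tA_I\}\cong\{\pi_t(E\wedge M_I\wedge X)\}$ as towers of $G$-modules. Suppose that these towers are Mittag-Leffler for all $t$. The functor $\Mc(G^s,-)$ is exact on discrete abelian groups, so it preserves images, and hence the Mittag-Leffler condition. The Milnor sequence then gives
\[\pi_t\holim_I\Mc(G^s,A_I)\cong\lim_I\Mc(G^s,\pi_tA_I)=\Mc\bigl(G^s,\lim_I\pi_tA_I\bigr),\]
where $\lim_I\pi_tA_I$ has the inverse limit topology. The case $s=0$ identifies this limit with $\pi_t\Lhat(E\wedge X)$. The isomorphisms respect the cosimplicial structure. So the complex computing $E_2^{\ast,t}$ is the complex of continuous cochains, and $E_2^{s,t}\cong H^s_{\mathrm{cts}}(G;\pi_t\Lhat(E\wedge X))$.

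Finally, let $X$ be finite. Then $E\wedge X$ is $K(n)$-local. Each $\pi_tA_I$ is finite, so the preceding paragraph applies. The $\pi_0E$-module $V=\pi_t(E\wedge X)$ is finitely generated, and so it is compact in the $I_n$-adic topology. Each $\pi_t(E\wedge M_I\wedge X)$ is killed by a power of $I_n$. Hence the bijection $V\to\lim_I\pi_tA_I$ is continuous, and is therefore a homeomorphism.

It follows that the cochain complex of $V$ is the limit of the surjective tower of cochain complexes of the finite modules $V/I_n^kV$. This gives an exact sequence
\[0\to{\lim_k}^1H^{s-1}_c(G;V/I_n^kV)\to H^s_{\mathrm{cts}}(G;V)\to\lim_kH^s_c(G;V/I_n^kV)\to0.\]
The group $G$ is compact $p$-adic analytic, being closed in $G_n$. Its cohomology with coefficients in a finite discrete $p$-primary module is therefore finite in each degree (\cite{Lazard}; see \cite{SW}). So the $\lim^1$ term vanishes, and $E_2^{s,t}\cong H^s_c(G;\pi_t(E_n\wedge X))$.
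\end{proof}

\end{document}
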